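\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Projective connections and homogeneous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact complex threefolds which admit holomorphic projective connections, but no flat one.
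Thus, the theorem of Kobayashi and Ochiai on surfaces does not extend to dimension three.
In fact, these threefolds carry holomorphic affine connections, whilst none of their finite covering spaces
is locally modelled on a complex homogeneous space. The construction works in every dimension $n\geq3$.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about holomorphic projective connections is whether a compact complex manifold which has one must also have a flat one,
that is, an atlas with projective transition functions. A weaker form of the question asks only for a locally homogeneous connection.

For surfaces the answer is positive. This is due to Kobayashi and Ochiai \cite{KO1}, \cite{KO2} and, for affine connections,
to Inoue, Kobayashi and Ochiai \cite{IKO}. (Some surfaces carry affine connections which are not locally homogeneous \cite{Dum},
but they carry flat ones as well.) In dimension three, the answer is positive for projective manifolds \cite{JR}, \cite{BD}.
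Up to finite coverings, it is also positive for the threefolds with a holomorphic Riemannian metric \cite{DZ}.
These results leave open the case of arbitrary compact threefolds. In higher dimensions, manifolds without flat projective connections
can be found among the compact quotients of simple Lie groups (compare \cite{Aga}), but these are homogeneous.

Here we show that both forms of the question have a negative answer in dimension three, and in all higher dimensions (Corollary \ref{cor:dimension}).
The main result (Theorem \ref{thm:main}) is not limited to connections: our manifolds are not locally modelled on any complex homogeneous space,
and they carry no locally homogeneous rigid geometric structure (Corollary \ref{cor:cartan}).
We also compute a component of the Weyl tensor which is the same for all their projective connections (Proposition \ref{prop:weyl}).
The examples are not K\"ahler, and we do not attempt to classify the non-K\"ahler threefolds with projective connections.

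The construction combines two classical ones. The first is the affine elliptic surface over a curve of genus at least two (see \cite{IKO}),
which is a compact quotient of the cone associated by Thomas \cite{Tho} to a projective structure.
Over this surface we take a torus bundle with a holomorphic connection of nonzero curvature,
as one does to obtain the Iwasawa manifold from an abelian surface.

\section{Homogeneous models and torus bundles}

Manifolds are complex and connected, and all functions, tensors and connections are holomorphic. Coverings are unramified.

A \emph{projective connection} on a manifold of dimension at least two is given by torsion free connections on the members of an open covering,
any two of which differ by a tensor of the form $(Y,Z)\mapsto\Upsilon(Y)Z+\Upsilon(Z)Y$, with $\Upsilon$ a one-form.
Two such families give the same projective connection if their union has the same property.
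A projective connection is \emph{flat} if it is locally given by the trivial connection of a chart.

A Lie algebra of vector fields is \emph{transitive} if it spans the tangent space at every point.

\begin{defn} \label{defn:model}
A \emph{homogeneous model} for a manifold $M$ is a finite dimensional transitive Lie algebra of vector fields on the universal covering space of $M$,
which is preserved by the covering transformations.
\end{defn}

\begin{rem} \label{rem:model}
1) Let a complex Lie group $G$ act transitively on a manifold $N$. If $M$ has an atlas with values in $N$ and transition functions in $G$,
then $M$ has a homogeneous model: pull back the fundamental vector fields by the developing map.
This applies to flat projective connections and, more generally, to flat Cartan geometries.

2) Suppose that $M$ carries an affine connection, a projective connection, a Cartan geometry, or a rigid geometric structure in the sense of Gromov.
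Its local infinitesimal automorphisms form a locally constant sheaf of finite dimensional Lie algebras of vector fields on $M$
(see \cite{Nom}, \cite{Amo}, \cite{Gro}, \cite{Mel}). The structure is called \emph{locally homogeneous} if these vector fields span all the tangent spaces.
In this case, $M$ has a homogeneous model.
\end{rem}

We shall need three general facts on finite dimensional spaces of vector fields. The first is in the spirit of Gromov's use of the
Zariski closure of the monodromy \cite{Gro}.

\begin{prop} \label{prop:normalizer}
Let $\g$ be a finite dimensional transitive Lie algebra of vector fields on a simply-connected manifold $M$.
Then its normalizer $\g'$, in the Lie algebra of all vector fields on $M$, is finite dimensional.

Further, let $\Pi$ be a group of automorphisms of $M$ preserving $\g$, and let $\mf p$ be the Lie algebra of the Zariski closure
of the image of\/ $\Pi$ in $\Aut(\g)$. Then any element of $[\mf p,\mf p]$ is equal to $(\ad\zeta)|_{\g}$, for some $\zeta\in\g'$.
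\end{prop}

\begin{proof}
The zero set of a vector field commuting with $\g$ is preserved by the local flows of $\g$, so it is empty or equal to $M$.
Hence, $\zeta\in\g'$ is determined by $(\ad\zeta)|_\g$ and by its value at one point. This proves the first assertion.

For $x\in M$, let $\mf h_x\subseteq\g$ be the subalgebra of the fields vanishing at $x$. Fix $x$, and let $B$ be the stabilizer of $\mf h_x$ in $\Aut(\g)$.
This is an algebraic group; denote its Lie algebra by $\mf b$. We claim that all the elements of the Lie algebra $\mf i=\ad\g+\mf b$ are induced by $\g'$.

Let $\delta\in\mf b$. Near $x$, the manifold $M$ is the local quotient of the simply-connected Lie group of $\g$ by the local subgroup
corresponding to $\mf h_x$. The automorphisms $\exp(t\delta)$ preserve this subgroup, and therefore induce a local flow on $M$.
We obtain a germ $\zeta$ at $x$ such that
\begin{equation} \label{e:zeta}
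[\zeta,\xi]=\delta\xi\,,\quad\text{for any }\xi\in\g\,.
\end{equation}
Consider a coordinate ball on which some elements of $\g$ form a frame. There, the corresponding equations \eqref{e:zeta}
express all the first derivatives of $\zeta$ as affine functions of $\zeta$, with holomorphic coefficients.
By integration along segments, a germ of solution at any point of the ball extends holomorphically to the ball.
By the identity theorem, the extension satisfies all the equations \eqref{e:zeta}.
Thus, $\zeta$ continues along any path and, as $M$ is simply-connected, the claim follows.

The local flows of $\g$ show that all the $\mf h_y$ are conjugate under the group $\Int(\g)$ generated by $\exp(\ad\g)$.
As $\varphi_*\mf h_x=\mf h_{\varphi(x)}$ for $\varphi\in\Pi$, the image of $\Pi$ lies in $\Int(\g)B$.
Let $I$ be the smallest algebraic subgroup of ${\rm GL}(\g)$ whose Lie algebra $\overline{\mf i}$ contains $\mf i$.
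It contains $\Int(\g)$ and the identity component of $B$. Hence, the image of $\Pi$ lies in finitely many cosets of $I$,
and $\mf p\subseteq\overline{\mf i}$. By a theorem of Chevalley \cite[Corollary 7.9]{Bor}, we have
$[\overline{\mf i},\overline{\mf i}]=[\mf i,\mf i]$. Therefore $[\mf p,\mf p]\subseteq\mf i$.
\end{proof}

Let $\Hp$ be the upper half-plane, with coordinate $\tau$. Lattices are assumed to be cocompact.

\begin{lem} \label{lem:lattice}
Let a lattice $\Lambda\subseteq\C^r$ act on $\Hp\times\C^r$ by translations of the second factor.

{\rm (i)} If a function $F$ is an eigenvector of all the elements of $\Lambda$, then $F(\tau,v)=h(\tau)e^{l(v)}$,
for some function $h$ and some linear form $l$.

{\rm (ii)} Any finite dimensional $\Lambda$-invariant space $U$ of vector valued functions on $\Hp\times\C^r$
is invariant under the derivatives $\pa_v$, for $v\in\C^r$.
\end{lem}

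\begin{proof}
Let $\chi$ be the character of $\Lambda$ given by $F$. There is a unique complex linear form $l$ such that $\log|\chi|=\re l$ on $\Lambda$.
Then $|Fe^{-l}|$ is $\Lambda$-invariant, and (i) follows from Liouville's theorem.

To prove (ii), we may assume that $U\neq0$ is a single generalized eigenspace of $\Lambda$. By (i), applied to a component of an eigenvector,
the corresponding character is $e^l|_\Lambda$, for some $l$. On replacing $U$ with $e^{-l}U$, we may assume that $\Lambda$ acts unipotently.
Then, for $F\in U$, the map $\lambda\mapsto F(\tau,v+\lambda)$ is polynomial on $\Lambda\cong\Z^{2r}$, of degree less than $\dim U$.
For fixed $\tau$, its coefficients are bounded as $v$ varies in a fundamental domain. So $F(\tau,\cdot)$ has polynomial growth,
and it is a polynomial of degree less than $\dim U$. On such functions, the translation by $\lambda$ is the unipotent operator $\exp\pa_\lambda$,
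and $\pa_\lambda$ is a polynomial in this operator. As $\Lambda$ spans $\C^r$, we obtain (ii).
\end{proof}

\begin{lem} \label{lem:sl2}
Let $\mf s$ be a finite dimensional Lie algebra of vector fields on $\Hp$ which is not solvable.
Then $\mf s$ is transitive and isomorphic to $\mf{sl}(2,\C)$.
Moreover, any finite dimensional $\mf s$-invariant space of functions on $\Hp$ consists of constants.
\end{lem}

\begin{proof}
If all the elements of $\mf s$ vanished at some point, the order of vanishing would increase strictly along the derived series,
and $\mf s$ would be solvable. So $\mf s$ is transitive. By Lie's classification of the finite dimensional Lie algebras
of vector fields in one variable, $\mf s$ is spanned by $\pa_t$, $t\pa_t$, $t^2\pa_t$, for some local coordinate $t$.
Any irreducible finite dimensional module of functions contains a nonzero element killed by the nilpotent element $\pa_t$.
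This function is constant, so the module is the space of constants. The last assertion follows by complete reducibility.
\end{proof}

We now construct the manifolds. Fix $n\geq3$ and put $m=n-2$. Choose a compact curve $C$, of genus $g\geq2$,
with linearly independent one-forms $\eta_1,\dots,\eta_m$ whose periods lie in $\Z[i]$.
For $m=1$, any ramified cover of $E=\C/\Z[i]$ will do. For $m\geq2$, we may take a smooth complete intersection curve
of very ample divisors in $E^m$, with the restrictions of the coordinate one-forms.

Write $C=\Hp/\Gamma$, and let $u:\Hp\to\C^m$ be a primitive of $(\eta_1,\dots,\eta_m)$.
Then $u\circ\gamma=u+\ell_\gamma$, with $\ell_\gamma\in\Z[i]^m$, for any $\gamma\in\Gamma$.
A one-form without periods on a compact curve is zero. Hence, for any $\beta\in\C^m$ and any subgroup $\Gamma'\subseteq\Gamma$ of finite index,
\begin{equation} \label{e:periods}
\beta\cdot\ell_\gamma=0\ \text{ for all }\gamma\in\Gamma'\quad\Longrightarrow\quad\beta=0\,.
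\end{equation}

Let $S$ be the quotient of $T^*C\setminus0$ by the group generated by the multiplication by $e^{2\pi}$. This is a compact elliptic surface.
Writing the covectors as $e^z\dd\tau$, we have $S=(\Hp\times\C)/\Sigma$, where $\Sigma$ consists of the maps
\begin{equation} \label{e:Sigma}
(\tau,z)\mapsto\bigl(\gamma\tau,\,z+f(\tau)\bigr)\,,\quad\text{with }\gamma\in\Gamma\text{ and }e^{f}\gamma'\in e^{2\pi\Z}\,;
\end{equation}
here, $\gamma'$ is the derivative of $\gamma$. The group $\Sigma$ is the product of $\Z$ with the fundamental group of a circle bundle
of degree $2g-2$ over $C$. So it has a presentation with generators $a_j,b_j$ $(1\leq j\leq g)$, $t_1$, $t_2$, and relations
\begin{equation} \label{e:relations}
t_1,t_2\text{ are central}\,,\qquad\prod_j[a_j,b_j]=t_1^{\,d}\,,
\end{equation}
where $d=\pm(2g-2)$, and $t_1$, $t_2$ are the translations of $z$ by $2\pi i$, $2\pi$, respectively.

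On $\widetilde X=\Hp\times\C\times\C^m$, with coordinates $(\tau,z,w)$, consider the $\C^m$-valued one-form
$$\theta=\dd w-u\,\dd z\,.$$
The map \eqref{e:Sigma} has the following lifts preserving $\theta$:
\begin{equation} \label{e:Pi}
\varphi(\tau,z,w)=\bigl(\gamma\tau,\,z+f(\tau),\,w+z\ell_\gamma+q(\tau)\bigr)\,,\quad\text{where }\dd q=(u+\ell_\gamma)\,\dd f\,.
\end{equation}
These lifts form a central extension $\widehat\Sigma$ of $\Sigma$ by the group $\C^m$ of translations of $w$.
Let $\Lambda_0=2\pi\Z[i]^m\subseteq\C^m$.

\begin{prop} \label{prop:construction}
The projection $\widehat\Sigma/\Lambda_0\to\Sigma$ admits a section which is a group morphism.
\end{prop}

\begin{proof}
The lifts of $t_1$ and $t_2$ are translations of $(z,w)$. The conjugate by \eqref{e:Pi} of the translation by $(\lambda,\mu)$
is the translation by $(\lambda,\mu+\lambda\ell_\gamma)$, and $\lambda\ell_\gamma\in\Lambda_0$ for $\lambda\in2\pi\Z[i]$.
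Hence, all the lifts of $t_1$ and $t_2$ are central modulo $\Lambda_0$.

Lift $a_j$, $b_j$ and $t_2$ arbitrarily. The product of the commutators of the lifts of $a_j$ and $b_j$ is the translation by $(2\pi id,\mu)$,
for some $\mu$. Lift $t_1$ to the translation by $(2\pi i,\mu/d)$. Then \eqref{e:relations} holds modulo $\Lambda_0$.
\end{proof}

Let $\Pi\subseteq\widehat\Sigma$ be the preimage of the image of such a section, and define
\begin{equation} \label{e:X}
X=\widetilde X/\Pi\,.
\end{equation}
Then $p:X\to S$ is a principal bundle with structural group $\C^m/\Lambda_0$, and $\theta$ is a principal connection on it.
In particular, $X$ is a compact manifold of dimension $n$. The elements of $\Pi$ with $\gamma={\rm id}$ form a lattice $\Lambda$ of translations of $(z,w)$,
so the fibres of $X\to C$ are tori. As $\dd\theta\neq0$, the manifold $X$ is not K\"ahler.

Let $\mf w$ be the span of $\pa_{w_1},\dots,\pa_{w_m}$, which we identify with $\C^m$, and let $\mf a=\C\pa_z\oplus\mf w$.
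For $\varphi$ as in \eqref{e:Pi}, we have
\begin{equation} \label{e:action}
\varphi_*\pa_z=\pa_z+\ell_\gamma\,,\qquad\varphi_*|_{\mf w}={\rm id}\,.
\end{equation}

A tensor on $\widetilde X$ is \emph{semi-invariant} under a subgroup of $\Pi$ if each element of the subgroup multiplies it by a constant.
For example, $e^z\dd\tau$ is semi-invariant under $\Pi$. The next lemma is where the hypothesis $g\geq2$ gives a sign.

\begin{lem} \label{lem:sign}
Let $\Pi'\subseteq\Pi$ be a subgroup of finite index.

{\rm (i)} Any nonzero function on $\widetilde X$, semi-invariant under $\Pi'$, is of the form $h(\tau)e^{\alpha z}$,
with $\alpha$ real and $\alpha\leq0$. If the function has no zeros then $\alpha=0$.

{\rm (ii)} No one-form $\dd z+B(\tau)\dd\tau$ is invariant under $\Pi'$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the image of $\Pi'$ in $\Gamma$, and let $g'\geq2$ be the genus of $C'=\Hp/\Gamma'$.
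By Lemma \ref{lem:lattice}(i), applied to $\Lambda\cap\Pi'$, the function is of the form $h(\tau)e^{\alpha z+\beta\cdot w}$.
Composing with \eqref{e:Pi} replaces $\alpha$ by $\alpha+\beta\cdot\ell_\gamma$. Hence, $\beta=0$, by \eqref{e:periods}.

Thus, $(h\circ\gamma)e^{\alpha f}$ is a constant multiple of $h$. As $\dd f=-\dd\log\gamma'$, we obtain
$$\gamma^*(\dd\log h)=\dd\log h+\alpha\,\dd\log\gamma'\,.$$
If $s(\tau)\dd\tau$ is a nonzero one-form on $C'$, then $\gamma^*(\dd\log s)=\dd\log s-\dd\log\gamma'$.
So $\dd\log h+\alpha\,\dd\log s$ descends to a meromorphic one-form on $C'$. The residue theorem gives $N+\alpha(2g'-2)=0$,
where $N$ is the number of zeros of $h$ modulo $\Gamma'$, counted with multiplicities. This proves (i).

If a form as in (ii) were invariant, the exponential of a primitive of it would be a semi-invariant function $h(\tau)e^z$, contradicting (i).
\end{proof}

\section{The main result on homogeneous models}

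This section is devoted to the proof of the following theorem.

\begin{thm} \label{thm:main}
For any $n\geq3$, the compact $n$-dimensional manifold $X$ given by \eqref{e:X} has the following properties:

{\rm (i)} $X$ admits a torsion free affine connection and, in particular, a projective connection.

{\rm (ii)} No finite covering space of $X$ has a homogeneous model.
\end{thm}

\begin{proof}
The functions $x=\tau e^{z/2}$ and $y=e^{z/2}$ are local coordinates at each point of $\Hp\times\C$.
Let $\gamma\tau=(\gamma_{11}\tau+\gamma_{12})/(\gamma_{21}\tau+\gamma_{22})$, with determinant one.
Then, in \eqref{e:Sigma}, $e^{f/2}$ is a constant multiple of $\gamma_{21}\tau+\gamma_{22}$. Therefore $\Sigma$ acts linearly on $(x,y)$,
and $TS$ has a flat connection. The form $\theta$ gives a decomposition
\begin{equation} \label{e:split}
TX=p^*(TS)\oplus(X\times\C^m)\,.
\end{equation}
So $TX$ has a connection, and subtracting half of its torsion proves (i).

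Suppose that (ii) is false. Then there is a finite dimensional transitive Lie algebra $\g$ of vector fields on $\widetilde X$,
preserved by a subgroup $\Pi'\subseteq\Pi$ of finite index. By Lemma \ref{lem:lattice}(ii), we have $[\mf a,\g]\subseteq\g$.
By \eqref{e:action}, $\Pi'$ preserves $\mf a$. On replacing $\g$ with $\g+\mf a$, we may assume that $\mf a\subseteq\g$.

Decompose $\g$ into generalized eigenspaces of $\ad\mf a$. The group $\Pi'$ permutes the corresponding finite set of weights in $\mf a^*$.
By \eqref{e:action} and \eqref{e:periods}, an element of $\mf a^*$ with finite orbit vanishes on $\mf w$, and then it is fixed.
Thus, $\ad\mf w$ acts nilpotently on $\g$, and
$$\g=\bigoplus_{\alpha\in\C}\g_\alpha\,,\qquad[\g_\alpha,\g_{\alpha'}]\subseteq\g_{\alpha+\alpha'}\,,$$
where the generalized eigenspaces $\g_\alpha$ of $\ad\pa_z$ are $\Pi'$-invariant.

Let $P$ be the Zariski closure of the image of $\Pi'$ in $\Aut(\g)$, and let $\mf p$ be its Lie algebra.
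By passing to a subgroup of finite index, we may assume that $P$ is connected. We distinguish two cases.

\medskip

\emph{Case 1: $P$ is solvable.} Suppose that $\dd\tau$ does not annihilate $\g_\alpha$.
The elements of $\g_\alpha$ annihilated by $\dd\tau$ form a $P$-invariant subspace. By the Lie--Kolchin theorem, $P$ has an eigenvector in the quotient;
let $\xi\in\g_\alpha$ represent it. Then $e^z\dd\tau(\xi)$ is a nonzero semi-invariant function.
It is also a generalized eigenvector of $\pa_z$, with eigenvalue $\alpha+1$. By Lemma \ref{lem:sign}(i), $\alpha$ is real and $\alpha\leq-1$.

As $\mf a$ spans the kernel of $\dd\tau$ at every point, it follows that
$$\mf k=\mf a\oplus\bigoplus_{\re\alpha<0}\g_\alpha$$
is a transitive Lie algebra. It is $P$-invariant. It is also solvable, as the second summand is a nilpotent ideal.
Hence, $P$ and $\Int(\mf k)$ generate a connected solvable subgroup of ${\rm GL}(\mf k)$. This subgroup preserves a complete flag
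$$0=\mf k_0\subset\mf k_1\subset\dots\subset\mf k_N=\mf k\,,$$
whose members are $\Pi'$-invariant ideals of $\mf k$.

The distribution spanned by an ideal is preserved by the local flows of $\mf k$, so it has constant rank.
Let $j$ be the smallest index such that $\mf k_j$ is transitive, and choose $\xi\in\mf k_j\setminus\mf k_{j-1}$.
Then $\mf k_{j-1}$ spans a distribution of corank one, to which $\xi$ is everywhere transversal.
So there is a unique one-form $\omega$ on $\widetilde X$ such that
$$\omega(\mf k_{j-1})=0\,,\qquad\omega(\xi)=1\,.$$
This form has no zeros and it is semi-invariant under $\Pi'$. It is closed, because it takes constant values on the elements of $\mf k_j$
and $[\mf k_j,\mf k_j]\subseteq\mf k_{j-1}$.

Let $\alpha$ be the eigenvalue of $\ad\pa_z$ on $\mf k_j/\mf k_{j-1}$. Then either $\re\alpha<0$ or $\alpha=0$, and
\begin{equation} \label{e:omega}
\dd\bigl(\omega(\pa_z)\bigr)=\mathcal L_{\pa_z}\omega=-\alpha\,\omega\,,\qquad
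\dd\bigl(\omega(v)\bigr)=\mathcal L_v\,\omega=0\quad(v\in\mf w)\,.
\end{equation}

Suppose that $\re\alpha<0$. For $v\in\mf w$, the function $\omega(v)$ is constant and $\pa_z\bigl(\omega(v)\bigr)=-\alpha\,\omega(v)$; hence, $\omega(v)=0$.
By \eqref{e:action}, the function $F=\omega(\pa_z)$ is then semi-invariant. By \eqref{e:omega}, it is nonzero and $\pa_zF=-\alpha F$.
This contradicts Lemma \ref{lem:sign}(i).

Suppose that $\alpha=0$. Then $\omega=A(\tau)\dd\tau+b\,\dd z+\beta\cdot\dd w$, with $b$ and $\beta$ constant.
Pulling back by \eqref{e:Pi} replaces $(b,\beta)$ by $(b+\beta\cdot\ell_\gamma,\beta)$.
If $\beta\neq0$ then $\omega$ must be invariant, which contradicts \eqref{e:periods}.
If $\beta=0$ and $b\neq0$ then $\omega$ is again invariant, which contradicts Lemma \ref{lem:sign}(ii).
Finally, if $\omega=A(\tau)\dd\tau$ then $A(\tau)e^{-z}$ is a semi-invariant function without zeros, which contradicts Lemma \ref{lem:sign}(i).

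\medskip

\emph{Case 2: $P$ is not solvable.} Let $\g'$ be the normalizer of $\g$, and let
$$\mf n=\bigl\{\zeta\in\g'\ \big|\ [\mf w,\zeta]=0\,,\ [\pa_z,\zeta]\in\mf w\bigr\}\,.$$
This is a $\Pi'$-invariant Lie algebra. By \eqref{e:action}, the elements of $\mf p$ annihilate $\mf w$ and map $\pa_z$ into $\mf w$.
So, by Proposition \ref{prop:normalizer}, $\mf n$ is finite dimensional and its image in the derivations of $\g$ contains $[\mf p,\mf p]$.
In particular, $\mf n$ is not solvable.

Each $\zeta\in\mf n$ is of the form
$$\zeta=a_\zeta(\tau)\,\pa_\tau+k_\zeta(\tau)+z\,v_\zeta\,,$$
where $k_\zeta$ is an $\mf a$-valued function and $v_\zeta=[\pa_z,\zeta]\in\mf w$. By the Jacobi identity, $v_\zeta=0$ for $\zeta\in[\mf n,\mf n]$.
The map $\zeta\mapsto a_\zeta\pa_\tau$ is a morphism of Lie algebras. Its kernel $\mf r$ is nilpotent,
because $[\mf r,\mf r]$ consists of $\mf w$-valued functions of $\tau$, and these commute with $\mf r$.
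By Lemma \ref{lem:sl2}, its image is transitive on $\Hp$ and isomorphic to $\mf{sl}(2,\C)$.
By Levi's theorem, $\mf n=\mf s\ltimes\mf r$, with $\mf s$ mapped isomorphically onto this image. Note that $v_\sigma=0$ for $\sigma\in\mf s$.

We claim that $[\mf s,\mf r]=0$. Let $\mf r_1=\{\zeta\in\mf r\,|\,v_\zeta=0\}$. Then $\mf s$ acts trivially on $\mf r/\mf r_1$.
The elements of $\mf r_1$ are $\mf a$-valued functions $k(\tau)$, and $[\sigma,k]=a_\sigma k'$ for $\sigma\in\mf s$.
By Lemma \ref{lem:sl2}, applied to the span of their components, these functions are constant.
So $\mf s$ acts trivially on $\mf r_1$ as well, and the claim follows by complete reducibility.
Consequently, $\mf s$ is the last term of the derived series of $\mf n$, and therefore it is $\Pi'$-invariant.

For $\tau\in\Hp$, the set $\mf s_\tau=\{\sigma\in\mf s\,|\,a_\sigma(\tau)=0\}$ is a two-dimensional subalgebra of $\mf{sl}(2,\C)$; hence, it is not abelian.
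As
$$k_{[\sigma_1,\sigma_2]}=a_{\sigma_1}k'_{\sigma_2}-a_{\sigma_2}k'_{\sigma_1}\,,$$
the map $\sigma\mapsto k_\sigma(\tau)$ vanishes on $[\mf s_\tau,\mf s_\tau]$. Thus,
$$K_\tau=\{k_\sigma(\tau)\,|\,\sigma\in\mf s_\tau\}\subseteq\mf a$$
has dimension at most one. At any point of $\widetilde X$ over $\tau$, the space $K_\tau$ is the intersection of the tangent subspaces
spanned by $\mf s$ and by $\mf a$. The local flows of $\mf s$ preserve $\mf s$, fix the elements of $\mf a$, and are locally transitive on $\Hp$.
So $K_\tau=K$ does not depend on $\tau$. As $\Pi'$ preserves $\mf s$ and $\mf a$, it preserves $K$.

By \eqref{e:action} and \eqref{e:periods}, any $\Pi'$-invariant line of $\mf a$ lies in $\mf w$. Therefore $K\subseteq\mf w$.
It follows that $\mf s$ and $\mf w$ span a distribution of corank one, which is everywhere transversal to $\pa_z$.
Let $\omega$ be the one-form which annihilates it and satisfies $\omega(\pa_z)=1$.
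Then $\omega=\dd z+B(\tau)\dd\tau$, for some function $B$, and $\omega$ is $\Pi'$-invariant, by \eqref{e:action}.
This contradicts Lemma \ref{lem:sign}(ii), and (ii) is proved.
\end{proof}

\begin{rem}
1) By \eqref{e:split}, the vector bundle $TX$ admits a flat connection (with torsion).
Thus, assertion (ii) is not detected by the rational Chern classes of $X$.

2) The surface $S$ has the homogeneous model $\mf{gl}(2,\C)$, acting linearly on $(x,y)$. For this model, $K$ is the line spanned by $\pa_z$.
The periods $\ell_\gamma$ prevent this line from having an invariant lift to $\mf a$.
\end{rem}

\section{Applications}

We begin with the question stated in the Introduction.

\begin{cor} \label{cor:dimension}
For an integer $n\geq2$, the following assertions are equivalent:

{\rm (i)} Any compact complex manifold of dimension $n$ with a projective connection admits a flat projective connection.

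{\rm (ii)} Any compact complex manifold of dimension $n$ with a projective connection has a finite covering space
which admits a locally homogeneous projective connection.

{\rm (iii)} Any compact complex manifold of dimension $n$ with an affine connection has a finite covering space
which admits a locally homogeneous affine connection.

{\rm (iv)} $n=2$.
\end{cor}

\begin{proof}
A compact surface with a projective connection has a flat one \cite{KO1}, \cite{KO2},
and a compact surface with an affine connection has a flat torsion free one \cite{IKO}.
So (iv) implies the other three assertions. If $n\geq3$, then $X$ is a counterexample to each of them,
by Theorem \ref{thm:main} and Remark \ref{rem:model}.
\end{proof}

An affine connection is both a Cartan geometry and a rigid geometric structure. Hence, Theorem \ref{thm:main} and Remark \ref{rem:model}
also show that local homogeneity cannot be recovered by changing the type of the structure.

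\begin{cor} \label{cor:cartan}
In every dimension $n\geq3$, there is a compact complex manifold which carries Cartan geometries and rigid geometric structures,
whilst none of its finite covering spaces carries a locally homogeneous one, of any type.
In particular, none of these covering spaces admits a flat Cartan geometry.
\end{cor}

Finally, the failure of projective flatness can be read directly from the curvature. The following computation does not use Theorem \ref{thm:main}(ii).
Consider the vector fields $E_1=\pa_\tau$ and $E_2=\pa_z+u$ on $\widetilde X$, where $u$ is seen as $\mf w$-valued.
They span the kernel of $\theta$, and $[E_1,E_2]=u'$. The field $E_2$ and the elements of $\mf w$ descend to $X$.

\begin{prop} \label{prop:weyl}
The Weyl tensor $W$ of any projective connection on $X$ satisfies
$$\theta\bigl(W(E_1,E_2)E_2\bigr)=\tfrac12\,u'\,.$$
Consequently, in every dimension $n\geq4$, there is a compact complex manifold which admits projective connections,
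and on which all of them have nowhere vanishing Weyl tensor.
\end{prop}

\begin{proof}
The frame $(E_1,E_2,\pa_{w_1},\dots,\pa_{w_m})$ is $\Lambda$-invariant. So the components of any tensor on $X$, with respect to it, depend only on $\tau$.
We shall use two consequences.

(a) Any vector field on $X$ is a constant linear combination of $E_2$ and the $\pa_{w_j}$. Indeed, it projects to a vector field on $C$, which must be zero.

(b) Any one-form on $X$ vanishes on $E_2$. Indeed, it is of the form $B(\tau)\dd\tau+b\,\dd z+\beta\cdot\theta$, with $b$ and $\beta$ constant,
and $b=0$ by Lemma \ref{lem:sign}(ii).

Let $D$ be the torsion free connection constructed in the proof of Theorem \ref{thm:main}(i).
On $S$ we have $\pa_z=\frac12(x\pa_x+y\pa_y)$, and therefore
$$D_{E_1}E_2=\tfrac12E_1+\tfrac12u'\,,\qquad D_{E_2}E_2=\tfrac12E_2\,,\qquad D_vE_2=0\quad(v\in\mf w)\,.$$
Any projective connection on $X$ is represented by a global connection $\nabla=D+A$, with $A$ a symmetric $(1,2)$ tensor:
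the trace free parts of the differences between its local representatives and $D$ agree on the overlaps.
Let $\Psi$ be the endomorphism of $TX$ given by $\Psi Y=\nabla_YE_2$.

Apply (b) to the components of $\theta\bigl(A(\cdot,v)\bigr)$ and $\theta\bigl(A(\cdot,E_2)\bigr)$.
We obtain $\theta(\Psi v)=0$, for $v\in\mf w$, and $\theta(\Psi E_2)=0$. Together with (a), this gives
$$\Psi E_2=\kappa E_2\,,\qquad\Psi\mf w\subseteq\C E_2\,,\qquad\Psi E_1=\kappa_1E_1+c(\tau)E_2+e(\tau)\,,$$
where $e$ is $\mf w$-valued. Here $\kappa$ and $\kappa_1$ are functions on $X$, hence constants.

Let $\Psi_S$ and $A_S$ be the components of $\Psi$ and $A$ whose arguments and values lie in the first summand of \eqref{e:split}.
Then $\Psi_S-\kappa_1$ takes values in the trivial line bundle spanned by $E_2$. So it defines a one-form on $X$, whose value on $E_2$ is $\kappa-\kappa_1$.
Also, the one-form $Y\mapsto\trace A_S(Y,\cdot)$ has the value $\kappa+\kappa_1-1$ on $E_2$. By (b), $\kappa=\kappa_1=\frac12$.

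Let $R$ be the curvature of $\nabla$. As $\nabla$ is torsion free,
$$R(E_1,E_2)E_2=\tfrac12\Psi E_1-\Psi^2E_1-[E_2,\Psi E_1]-\Psi[E_1,E_2]\,.$$
The values of $\theta$ on these four terms, signs included, are $\frac12e$, $-\frac12e$, $\frac12u'$ and $0$.
The formula follows, because $W(Y_1,Y_2)Y_3-R(Y_1,Y_2)Y_3$ always lies in the span of $Y_1$, $Y_2$, $Y_3$.

If $n\geq4$, we may choose $C$ embedded in $E^{n-2}$, as in Section 1. Then $u'$ has no zeros, which proves the last assertion.
\end{proof}

\end{document}
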